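\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{thma}{Theorem A}
\newtheorem*{corb}{Corollary B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{conj}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\Lambda}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}
\title[Iwasawa invariants of ideal classes]{Siegel units and Iwasawa invariants of ideal classes in real quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Once its pole is removed, the $p$-adic zeta function of an ideal class of a real quadratic order is an element of the Iwasawa algebra. We prove that for almost every discriminant these elements are equidistributed with respect to Haar measure. In particular their $\mu$-invariant vanishes for almost all classes, and their $\lambda$-invariant follows an explicit geometric law. We deduce non-vanishing results for the Deligne--Ribet $p$-adic $L$-functions of totally even dihedral characters. The results are statistical: they do not prove Iwasawa's conjecture $\mu=0$ for any prescribed field.
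\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a totally real field of degree $r$ and $\chi$ a totally even character of $k$. Granting the conjectures of Rubin--Stark and Leopoldt, and under some local hypotheses, B\"uy\"ukboduk~\cite{Bu} expresses the characteristic ideal of the $p$-ramified Iwasawa module of $\chi$ as the index of a Stark element in the $r$-th exterior power of the local units. By Wiles~\cite{Wi}, the Deligne--Ribet $p$-adic $L$-function generates the same ideal. Neither description says how large this ideal is, or even whether $p$ divides it.

For $k=\QQ$ the last question was answered by Ferrero and Washington~\cite{FW}. In their proof the measure of a residue class is a single Bernoulli value. Already for $r=2$ it becomes a sum over a long orbit of the fundamental unit, and the proof does not carry over. Nor are Stark elements available: the recent algebraicity theorem of Radchenko and Wheeler~\cite{RW} for real quadratic fields concerns rank one, while a totally even character has rank two.

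In this paper we take $r=2$, let the field vary, and study the partial zeta functions from which the $p$-adic $L$-functions of ring class characters are built. We determine their limiting distribution in the Iwasawa algebra.

This falls well short of the central questions. We prove neither Iwasawa's conjecture nor any case of the complex or $p$-adic Stark conjecture. Moreover our main results concern ideal classes, and only a part of their strength passes to characters (see Remark~\ref{rem:limit}).

The proof has three steps. First we write the partial zeta values as periods of Siegel units, following Hecke, Meyer and Siegel~\cite{Si}. Next we show that these periods and their translates by the powers of a split prime are independent modulo $p$. For this we adapt the leading coefficient argument of Kubert and Lang~\cite[Chapter~4]{KL}. Finally we apply Sarnak's Chebotarev theorem for closed geodesics~\cite{Sa1}. That theorem mixes all discriminants together. To reach a single discriminant we average along the powers of the split prime, an idea which goes back to Linnik (see~\cite{EMV}).

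The closest earlier results that we know concern one period at a time. Kelmer~\cite{Ke} proves that the Rademacher invariant of a closed geodesic, which is essentially one partial zeta value at $s=0$, is equidistributed modulo an integer. Constantinescu and Nordentoft~\cite{CN} prove that almost all geodesic periods of a cusp form are non-zero.

\subsection{Notation}\label{notation}
We fix an odd prime $p$ and embeddings of $\overline{\QQ}$ into $\mathbb{C}$ and $\overline{\QQ}_p$. Let $\omega$ be the Teichm\"uller character and $\LL=\ZZ_p[[T]]$. For $a=\omega(a)(1+p)^{x}\in\ZZ_p^\times$ we put $[a]=(1+T)^{x}$. A character $\psi$ of finite order of $\ZZ_p^\times/\mu_{p-1}$ gives a homomorphism on $\LL$ with $[a]\mapsto\psi(a)$. We set
$$\varpi=(1+p)(1+T)-1 .$$

The letter $D$ denotes a positive non-square discriminant. We write $\OO_D$ for the quadratic order of discriminant $D$, $C_D$ for its narrow class group, $h_D=|C_D|$, and $\varepsilon_D>1$ for its smallest unit of norm one. As in~\cite{Sa2}, we order the pairs $(D,A)$ with $A\in C_D$ by $\varepsilon_D$. \emph{Density always refers to this ordering.} Thus a set $\mathcal D$ of discriminants has density one if
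$$\sum_{D\in\mathcal D,\ \varepsilon_D\le x}h_D\ \sim\ \sum_{\varepsilon_D\le x}h_D\qquad(x\to\infty).$$

For $A\in C_D$, let $A^*$ be the product of $A$ with the class of $(\sqrt D)$. For a Dirichlet character $\varphi$ we put
$$\zeta(A,\varphi,s)=\frac12\Big(\sum_{\mathfrak a\in A}+\sum_{\mathfrak a\in A^*}\Big)\varphi(N\mathfrak a)N\mathfrak a^{-s},$$
where $\mathfrak a$ runs over invertible integral ideals. In \S\ref{sec:periods} we show that there are unique $\rho_D\in\ZZ_p$ and $G_A\in\LL$ such that $Z_A=\rho_D/\varpi+G_A$ satisfies
\begin{equation}\label{eq:interp}
\psi(Z_A)=\zeta(A,\psi\omega^{-1},0)\qquad\text{for all }\psi .
\end{equation}
Here $\psi\omega^{-1}$ is taken to vanish on multiples of $p$. We call $Z_A$ the \emph{$p$-adic zeta function of the class $A$}.

The distance $\|\nu-\nu'\|\in[0,1]$ between probability measures on a finite set is the total variation distance.

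\subsection{Statement of main results}

\begin{thma}
Fix $m\ge1$, an open ideal $I\subset\LL$ and $\delta>0$. For every $D$ in a set of density one there is a class $B\in C_D$ with the following property. As $A$ runs over $C_D$, the distribution of
$$\big(G_A,\,G_{AB},\,\dots,\,G_{AB^{m-1}}\big)\in(\LL/I)^m$$
is within $\delta$ of the uniform distribution.
\end{thma}

For $m=1$ the class $B$ plays no role. The theorem then says that the $G_A$ of almost every single discriminant are equidistributed in $\LL$.

\begin{corb}
\begin{enumerate}
\item[(i)] The series $G_A$ and $\varpi Z_A$ have $\mu$-invariant zero for a set of pairs $(D,A)$ of density one.
\item[(ii)] For each $n\ge0$, the pairs with $\mu(G_A)=0$ and $\lambda(G_A)=n$ have density $(1-p^{-1})p^{-n}$.
\end{enumerate}
\end{corb}

Call a character $\chi$ of $C_D$ \emph{even dihedral} if it is totally even and $\chi^2\neq1$. Such a character cuts out a totally real field $L$ which is not abelian over $\QQ$. Let $L_\infty$ be its cyclotomic $\ZZ_p$-extension, and $M_\infty$ the maximal abelian pro-$p$ extension of $L_\infty$ unramified outside $p$.

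\begin{thmc}
Fix $m\ge1$. The following hold for every $D$ in a set of density one.
\begin{enumerate}
\item[(i)] For every $s\in\ZZ_p$, at least $m$ even dihedral characters $\chi$ of $C_D$ satisfy $L_p(s,\chi)\ne0$.
\item[(ii)] If $p\nmid h_D$, at least $m$ even dihedral characters $\chi$ of $C_D$ satisfy $\Gal(M_\infty/L_\infty)^\chi=0$.
\end{enumerate}
\end{thmc}

Theorem A suggests that the exceptional set in Corollary B(i) is in fact empty for maximal orders.

\begin{conj}
If $D$ is fundamental, then $\varpi Z_A\notin p\LL$ for every $A\in C_D$.
\end{conj}

\section{Partial zeta functions as periods}\label{sec:periods}

\subsection{Siegel units}
Write $e(z)=e^{2\pi iz}$ and $q^a=e(a\tau)$. For a non-zero row vector $x=(x_1,x_2)\in\QQ^2/\ZZ^2$ with $0\le x_1<1$, put
$$g_x(\tau)=q^{B_2(x_1)/2}\prod_{n\ge0}\big(1-q^{n+x_1}e(x_2)\big)\prod_{n\ge1}\big(1-q^{n-x_1}e(-x_2)\big)$$
and $E_x=(2\pi i)^{-1}d\log g_x$. We use the following standard facts (\cite[Chapters~2 and~3]{KL}, \cite[\S1]{Ka}). In them, $Nx=0$.
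\begin{enumerate}
\item[(S1)] $\gamma^*E_x=E_{x\gamma}$ for $\gamma\in\SL_2(\ZZ)$.
\item[(S2)] $\sum_{ny=x}E_y=E_x$ for $n\ge1$.
\item[(S3)] $g_x$ is a modular unit for $\Gamma(12N^2)$.
\item[(S4)] For $c$ prime to $6N$ there are constant multiples ${}_cg_x$ of $g_x^{c^2}/g_{cx}$ such that ${}_cg_x\circ\gamma={}_cg_{x\gamma}$ for all $\gamma\in\SL_2(\ZZ)$.
\end{enumerate}

For $n\ge1$ let $V_n$ be the set of vectors in $(\ZZ/p^n)^2$ which are non-zero modulo $p$. If a function $w$ on $V_n$ is invariant under $\gamma\in\SL_2(\ZZ)$, we put
$$\Psi(w,\gamma)=\int_{\tau}^{\gamma\tau}\sum_{v\in V_n}w(v)E_{v/p^n}.$$
By (S1) this is independent of $\tau$, and it is a homomorphism on the stabilizer of $w$. By (S2) it does not change when $w$ is pulled back to $V_{n+1}$.

Suppose that $w$ takes integer values. By (S3), $\Psi(w,\gamma)$ is an integer for $\gamma\in\Gamma(12p^{2n})$, and hence it is always rational. For $\gamma\in\Gamma(12p^{2n})$ we may therefore also allow $w$ to take values in $\FF_p$. If $w$ is constant then $\Psi(w,\gamma)=0$, because there is no non-zero modular form of weight $2$ and level one.

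\subsection{Hyperbolic matrices}
Let $\mathcal P$ be the set of primitive hyperbolic elements of $\SL_2(\ZZ)$ with trace $t>2$. To $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathcal P$ we attach the $\gamma$-invariant form
$$F_\gamma(v)=\det(v\gamma,v)=-bv_1^2+(a-d)v_1v_2+cv_2^2 .$$
Write $F_\gamma=uQ_\gamma$ with $u\ge1$ and $Q_\gamma$ primitive, of discriminant $D=(t^2-4)/u^2$.

The map $\gamma\mapsto Q_\gamma$ identifies the conjugacy classes in $\mathcal P$ with the pairs $(D,A)$, and $\varepsilon_D=(t+u\sqrt D)/2$; see~\cite{Sa2}. In particular $t$ and $u$ depend only on $D$. The vectors $v\in\ZZ^2$ with $Q_\gamma(v)>0$, taken modulo $\pm\gamma^{\ZZ}$, correspond to the integral ideals in $A$, and those with $Q_\gamma(v)<0$ to the integral ideals in $A^*$. In both cases the ideal has norm $|Q_\gamma(v)|$.

\begin{prop}\label{prop:hecke}
Let $\gamma\in\mathcal P$ correspond to $(D,A)$, and let $\varphi$ be an odd Dirichlet character modulo $p^n$. Then $\Psi(\varphi\circ Q_\gamma,\gamma)=\zeta(A,\varphi,0)$.
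\end{prop}

This is classical. We check the normalization in Appendix~\ref{app}.

\subsection{The series $G_A$}\label{sec:GA}
Let $R_n=\LL/((1+T)^{p^{n-1}}-1)$. Note that $\varpi$ is invertible in $R_n[1/p]$. Define $f:\ZZ/p^n\to R_n$ by $f(a)=\omega(a)^{-1}[a]$ if $p\nmid a$, and $f(a)=0$ otherwise.

For a binary quadratic form $Q$ over $\ZZ/p^n$ and a matrix $\gamma\in\SL_2(\ZZ)$ preserving it, put
$$\theta_n(Q,\gamma)=\sum_{a\in(\ZZ/p^n)^\times}\Psi(\mathbf 1_{Q=a},\gamma)\,f(a)\ \in R_n[1/p].$$
This is additive in $\gamma$, and $\theta_n(bQ,\gamma)=f(b)\theta_n(Q,\gamma)$ for a unit $b$.

Let $\gamma\in\mathcal P$ correspond to $(D,A)$. By Proposition~\ref{prop:hecke}, $\theta_n(Q_\gamma,\gamma)$ takes the value $\zeta(A,\psi\omega^{-1},0)$ at every $\psi$ of conductor dividing $p^n$. These elements are therefore compatible as $n$ varies.

Choose $c$ prime to $6$ with $c\equiv1\bmod p$ and $c\not\equiv1\bmod p^2$. By (S4) the product of the ${}_cg_{v/p^n}$ over $\{v:Q_\gamma(v)=a\}$ is invariant under $\gamma$. Hence
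$$c^2\,\Psi(\mathbf 1_{Q_\gamma=a},\gamma)-\Psi(\mathbf 1_{Q_\gamma=c^2a},\gamma)\in\ZZ ,$$
and so $(c^2-[c]^{-2})\,\theta_n(Q_\gamma,\gamma)\in R_n$. The element $c^2-[c]^{-2}$ generates $\varpi\LL$. Thus there is a unique $Z_A\in\varpi^{-1}\LL$ whose image in each $R_n[1/p]$ is $\theta_n(Q_\gamma,\gamma)$. It satisfies \eqref{eq:interp}, and $Z_{A^*}=Z_A$. Division by $\varpi$ gives $Z_A=\rho_A/\varpi+G_A$ with $\rho_A\in\ZZ_p$ and $G_A\in\LL$. It remains to see that $\rho_A$ depends only on $D$.

Let $\chi\ne1$ be a totally even character of $C_D$, and let $k=\QQ(\sqrt D)$. The field cut out by $\chi$ is linearly disjoint over $k$ from the cyclotomic $\ZZ_p$-extension, since $\Gal(k/\QQ)$ acts by inversion on $C_D$. By Deligne and Ribet~\cite{DR} there is then a series $\mathcal L_\chi\in\ZZ_p[\chi][[T]]$ with
$$L_p(s,\chi)=\mathcal L_\chi\big((1+p)^{-s}-1\big),\qquad \psi(\mathcal L_\chi)=L^{(p)}\big(0,\chi\cdot(\psi\omega^{-1})\circ N\big).$$
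The superscript means that the Euler factors above $p$ are removed.

\begin{lemma}\label{lem:fourier}
Let $\chi\ne1$ be a character of $C_D$. If $\chi$ is totally even, then $\sum_A\chi(A)Z_A$ lies in $\mathcal L_\chi\cdot\ZZ_p[\chi][[T]]$. Otherwise this sum is zero. Consequently $\rho_A$ depends only on $D$, and
$$\sum_A\chi(A)Z_A=\sum_A\chi(A)G_A .$$
\end{lemma}

\begin{proof}
If $\chi$ is not totally even, then $\chi(A^*)=-\chi(A)$ and the sum vanishes.

If $\chi$ is totally even, then $\sum_A\chi(A)\zeta(A,\varphi,s)$ is an Euler product. Its factor at $\ell\neq p$ is a power series in $X=\varphi(\ell)\ell^{-s}$ with coefficients in $\ZZ[\chi]$. This factor is the Tate integral of the characteristic function of $\OO_D\otimes\ZZ_\ell$, so it equals the local $L$-factor times a polynomial $P_\ell(X)$. The inverse of the local $L$-factor has coefficients in $\ZZ[\chi]$, hence so does $P_\ell$. Moreover $P_\ell=1$ unless $\ell$ divides the conductor of $\OO_D$. Comparing values at all $\psi$, we get
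$$\sum_A\chi(A)Z_A=\mathcal L_\chi\prod_{\ell\ne p}P_\ell\big(\omega(\ell)^{-1}[\ell]\big).$$

In both cases the sum has no pole. So $\sum_A\chi(A)\rho_A=0$ for every $\chi\ne1$, which gives the last assertions.
\end{proof}

\section{Independence of periods modulo $p$}\label{sec:indep}

In this section we fix $n,M\ge1$, a prime $\ell\ne p$, and a multiple $N$ of $12p^{2n}\ell^M$. For $0\le j<M$ and a matrix $\eta$, put
$$\eta_j=\begin{pmatrix}\ell^j&0\\0&1\end{pmatrix}\eta\begin{pmatrix}\ell^j&0\\0&1\end{pmatrix}^{-1}.$$
If $\eta\in\Gamma(N)$, then $\eta_j\in\Gamma(12p^{2n})$.

\subsection{Products of Siegel units which are $p$-th powers}

\begin{define}
The \emph{depth} of $w:V_n\to\FF_p$ is the least $d\ge0$ such that $w(v)$ depends only on $v\bmod p^d$. Thus $w$ has depth $0$ exactly when it is constant.
\end{define}

\begin{lemma}\label{lem:basis}
If $w$ has depth $d\ge1$, there are $v,v'\in V_d$ with $\det(v,v')=1$ and $w(v+p^{d-1}v')\ne w(v)$.
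\end{lemma}

\begin{proof}
Suppose not. Iterating, we find $w(v+p^{d-1}z)=w(v)$ whenever $\det(v,z)$ is a unit.

If $d=1$, this says that $w$ takes the same value on any two independent vectors, so $w$ is constant. If $d\ge2$, write an arbitrary $z$ as a sum of two vectors, each independent of $v$ modulo $p$. Then $w(v+p^{d-1}z)=w(v)$ for all $z$. In both cases the depth is less than $d$, a contradiction.
\end{proof}

\begin{prop}\label{prop:indep}
Let $w_0,\dots,w_{M-1}:V_n\to\FF_p$ be even functions such that
$$\sum_j\Psi(w_j,\eta_j)=0\qquad\text{for all }\eta\in\Gamma(N).$$
Then every $w_j$ is constant.
\end{prop}

\begin{proof}
Let $d_j$ be the depth of $w_j$, and suppose that $J=\{j:d_j\ge1\}$ is not empty. The indices outside $J$ contribute nothing to the sum. The numbers $\ell^j/p^{d_j}$ for $j\in J$ are distinct, because $\ell\ne p$. Let $\nu=\ell^i/p^{d}$ be the smallest of them, where $d=d_i$.

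We first choose coordinates. Let $\kappa\in\SL_2(\ZZ)$ be congruent to $1$ modulo $\ell^M$. Replacing $\eta$ by $\kappa\eta\kappa^{-1}$ and using (S1), we see that the functions $v\mapsto w_j(v\kappa_j^{-1})$ satisfy the same hypothesis. They also have the same depths. The matrix $\kappa_i$ can be any element of $\SL_2(\ZZ/p^n)$. By Lemma~\ref{lem:basis} we may therefore assume that
\begin{equation}\label{eq:jump}
w_i(1,p^{d-1})\ne w_i(1,0).
\end{equation}

For $j\in J$, lift $w_j$ to an even function $V_{d_j}\to\ZZ$, and put
$$F(\tau)=\prod_{j\in J}\ \prod_{v\in V_{d_j}}g_{v/p^{d_j}}(\ell^j\tau)^{w_j(v)} .$$
This is a modular unit for $\Gamma(N)$. The period of $(2\pi i)^{-1}d\log F$ along $\eta\in\Gamma(N)$ is $\sum_j\Psi(w_j,\eta_j)$, which is divisible by $p$. Hence a holomorphic $p$-th root $H$ of $F$ is again a modular unit for $\Gamma(N)$.

Let $F^*$ and $H^*$ be the $q$-expansions of $F$ and $H$, each divided by its leading term. Put $\xi=e(1/p^d)$. The product formula for $g_x$ shows that $F^*$ has coefficients in $\ZZ[e(1/p^n)]$. Only the factors with $j=i$ and $v_1=\pm1$ contribute to the exponent $\nu$, and no smaller positive exponent occurs. Therefore
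$$F^*=1+\alpha q^{\nu}+\cdots,\qquad \alpha=-2\sum_{b\bmod p^d}w_i(1,b)\,\xi^b .$$
It follows that $H^*=1+(\alpha/p)q^\nu+\cdots$ has coefficients in $\QQ(e(1/p^n))$.

The product of $H$ with a large power of $\Delta$ is a cusp form for a congruence subgroup. So $H^*$ has bounded denominators, by \cite[Theorem~3.52]{Sh}. Since $(H^*)^p=F^*$ is integral, Gauss's lemma shows that $H^*$ is integral. In particular $\alpha\in p\ZZ[\xi]$.

As $p$ is odd, this means that $\sum_bw_i(1,b)X^b$ is a multiple of the $p^d$-th cyclotomic polynomial in $\FF_p[X]/(X^{p^d}-1)$. Such a multiple is fixed under multiplication by $X^{p^{d-1}}$. This contradicts~\eqref{eq:jump}.
\end{proof}

\subsection{Surjectivity of the period map}
Put $\bar R=R_n/p^nR_n$.

\begin{thm}\label{thm:surj}
Let $Q_0,\dots,Q_{M-1}$ be binary quadratic forms over $\ZZ/p^n$, each non-zero modulo $p$. Then the homomorphism
$$\Theta:\Gamma(N)\longrightarrow\bar R^M,\qquad\eta\longmapsto\big(\theta_n(Q_j,\eta_j)\big)_j$$
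is surjective.
\end{thm}

\begin{proof}
The target is a finite abelian $p$-group. So it suffices to show that additive maps $\lambda_j:\bar R\to\FF_p$ must all vanish if $\sum_j\lambda_j$ kills the image of $\Theta$.

Given such maps, the even functions $w_j=\lambda_j\circ f\circ Q_j$ satisfy the hypothesis of Proposition~\ref{prop:indep}. Hence they are constant. We claim that each constant is zero. This is clear if $Q_j$ has a non-trivial zero modulo $p$. Otherwise $Q_j$ represents every unit of $\ZZ/p^n$, and the claim follows from $f(-1)=-f(1)$.

Now $Q_j$ represents some unit $a$, and hence also $ac^2$ for every $c\equiv1\bmod p$. The elements $f(ac^2)=f(a)[c]^2$ generate $\bar R$ additively. Therefore $\lambda_j=0$.
\end{proof}

\section{Equidistribution}\label{sec:equi}

We shall use the Chebotarev theorem for closed geodesics. It holds for arbitrary finite quotients, which matters here because the kernel of $\Theta$ need not be a congruence subgroup.

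\begin{thm}[Sarnak~\cite{Sa1}]\label{thm:cheb}
Let $\mathcal G$ be a finite quotient of $\PSL_2(\ZZ)$, and $\mathcal C\subset\mathcal G$ a subset stable under conjugation. Among the primitive hyperbolic conjugacy classes, ordered by norm, those with image in $\mathcal C$ have density $|\mathcal C|/|\mathcal G|$.
\end{thm}

\subsection{Translating by a split prime}\label{sec:translate}
Let $\gamma\in\mathcal P$ have trace $t$ and correspond to $(D,A)$. We say that an odd prime $\ell\ne p$ \emph{splits} for $\gamma$ if $t^2-4$ is a non-zero square modulo $\ell$. This condition depends only on $D$.

Suppose that $\ell$ splits. View $\ZZ^2$ as an invertible $\OO_D$-module on which $\varepsilon_D$ acts by $\gamma$. The two primes $\mathfrak l$ of $\OO_D$ above $\ell$ correspond to the two eigenlines of $\gamma$ in $\ZZ_\ell^2$. Fix one of them, and choose $\sigma\in\SL_2(\ZZ)$ whose second row spans this eigenline modulo $\ell^M$. For $j<M$, the rows of $\mathrm{diag}(\ell^j,1)\sigma$ form an oriented basis of $\mathfrak l^j\ZZ^2$. In this basis $\gamma$ has matrix
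$$\gamma^{(j)}=(\sigma\gamma\sigma^{-1})_j .$$
So $\gamma^{(j)}\in\mathcal P$ corresponds to $(D,AB^j)$, where $B$ is the class of a prime above $\ell$. The class $B$ depends on $\mathfrak l$ but not on $A$.

Let $u'$ be the prime-to-$p$ part of $u$. The form $Q_j=u'Q_{\gamma^{(j)}}$ is $F_{\gamma^{(j)}}$ divided by a power of $p$. Put $x_j(\gamma)=\theta_n(Q_j,\gamma^{(j)})$. By \S\ref{sec:GA} and Lemma~\ref{lem:fourier},
\begin{equation}\label{eq:x}
x_j(\gamma)=f(u')\big(\rho_D/\varpi+G_{AB^j}\big)\qquad\text{in }R_n[1/p].
\end{equation}

\subsection{Proof of Theorem A}
Choose $n$ such that $\LL/I$ is a quotient of $\bar R$. It is enough to prove the theorem with $\bar R$ in place of $\LL/I$.

Let $\mathbf u$ be the uniform measure on $\bar R^m$. Let $\nu_{D,B}$ be the distribution of $(G_{AB^j})_{0\le j<m}$ as $A$ runs over $C_D$, and put
$$\Delta(D)=\min_B\|\nu_{D,B}-\mathbf u\|.$$
We shall show that the mean of $\Delta(D)$ over the pairs $(D,A)$ with $\varepsilon_D\le x$ tends to $0$. Theorem A then follows from Markov's inequality. Fix $\epsilon>0$.

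\medskip
\noindent\emph{Step 1. Balanced sequences.}
Let $M$ be a multiple of $m$. Cut $y\in\bar R^M$ into $M/m$ consecutive blocks of length $m$, and let $\nu_y$ be the distribution of these blocks in $\bar R^m$. Call $y$ \emph{balanced} if $\|\nu_y-\mathbf u\|\le\epsilon$. This property is preserved by $y_j\mapsto ay_j+b$ for $a\in\bar R^\times$ and $b\in\bar R$. By the weak law of large numbers, the proportion of unbalanced $y$ tends to $0$ as $M\to\infty$.

If $y\in R_n[1/p]^M$ has all $y_j-y_0\in R_n$, we call it balanced when the image of $(y_j-y_0)_j$ in $\bar R^M$ is balanced. By~\eqref{eq:x}, the sequence $x(\gamma)$ is of this kind, and it is balanced exactly when $(G_{AB^j})_{j<M}$ is.

We now make three choices, in this order.
\begin{itemize}
\item An integer $e\ge1$ with $2/|\SL_2(\ZZ/p^e)|\le\epsilon$.
\item Distinct primes $\ell_1,\dots,\ell_k\ge5$, different from $p$, with $(3/4)^k\le\epsilon$.
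\item A multiple $M$ of $m$ for which the proportion of unbalanced sequences is at most $\epsilon/2k$.
\end{itemize}
Put $N=12p^{2n+e}(\ell_1\cdots\ell_k)^M$.

\medskip
\noindent\emph{Step 2. Few classes are bad.}
Call $\gamma\in\mathcal P$ \emph{bad} if one of the following holds:
\begin{enumerate}
\item[(a)] $\gamma\equiv\pm1\bmod p^e$, or equivalently $p^e\mid u$;
\item[(b)] no $\ell_i$ splits for $\gamma$;
\item[(c)] neither (a) nor (b) holds, and $x(\gamma)$ is unbalanced for some split $\ell_i$ and one of its two eigenlines.
\end{enumerate}
The set of bad elements is stable under conjugation.

Conditions (a) and (b) depend only on $\gamma$ modulo $N$. The first holds for a proportion at most $\epsilon$ of $\SL_2(\ZZ/N)$. The elements of $\SL_2(\FF_\ell)$ with distinct eigenvalues in $\FF_\ell$ make up a proportion $(\ell-3)/(2\ell-2)\ge1/4$. So (b) also holds for a proportion at most $\epsilon$.

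Now fix $\gamma_0\in\mathcal P$ satisfying neither (a) nor (b), a prime $\ell=\ell_i$ which splits for it, and an eigenline. Consider the elements $\gamma=\eta\gamma_0\in\mathcal P$ with $\eta\in\Gamma(N)$. They all have the same eigenlines modulo $\ell^M$, so one matrix $\sigma$ serves for all of them. Since $p^e\nmid u$ and $\gamma\equiv\gamma_0\bmod p^{n+e}$, they also have the same forms $Q_j$ modulo $p^n$. These forms are non-zero modulo $p$. By additivity of $\theta_n$,
$$x(\eta\gamma_0)\equiv x(\gamma_0)+\Theta(\sigma\eta\sigma^{-1})\pmod{p^nR_n^M}.$$
By Theorem~\ref{thm:surj}, $\eta\mapsto\Theta(\sigma\eta\sigma^{-1})$ maps $\Gamma(N)$ onto $\bar R^M$. So the $\eta$ for which $x(\eta\gamma_0)$ is unbalanced lie in a proportion at most $\epsilon/2k$ of the cosets of its kernel.

Taking one $\gamma_0$ in each relevant class modulo $N$, we obtain finitely many kernels. Let $\Gamma'\subset\Gamma(N)$ be a normal subgroup of finite index in $\SL_2(\ZZ)$ contained in all of them. Each $\gamma_0$ has at most $2k$ choices of prime and eigenline. Hence the image of the bad set fills a proportion at most $3\epsilon$ of $\SL_2(\ZZ)/\Gamma'$, and at most $6\epsilon$ of its quotient by $\pm1$. By Theorem~\ref{thm:cheb}, the bad pairs $(D,A)$ have upper density at most $6\epsilon$.

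\medskip
\noindent\emph{Step 3. One discriminant at a time.}
Let $b_D$ be the proportion of bad classes in $C_D$. We claim that
$$\Delta(D)\le\epsilon+b_D .$$
If no $\ell_i$ splits, then $b_D=1$ and there is nothing to prove. Otherwise fix a prime $\mathfrak l$ above a split $\ell_i$, with its class $B$ as in \S\ref{sec:translate}, and put $y(A)=(G_{AB^j})_{j<M}\in\bar R^M$. Multiplication by $B^m$ permutes $C_D$, so each block of $y(A)$ has distribution $\nu_{D,B}$ as $A$ varies. Therefore
$$\nu_{D,B}=\frac1{h_D}\sum_{A\in C_D}\nu_{y(A)} .$$
If $A$ is not bad, then $\|\nu_{y(A)}-\mathbf u\|\le\epsilon$. This proves the claim.

By Step 2, the upper limit of the mean of $\Delta(D)$ is at most $7\epsilon$. Since $\epsilon$ was arbitrary, Theorem A is proved.\qed

\section{Applications to Iwasawa invariants}\label{sec:appl}

\begin{proof}[Proof of Corollary B]
By Theorem A with $m=1$, the pairs $(D,A)$ for which $G_A$ lies in a given coset of an open ideal $I$ have density $1/|\LL/I|$. The condition $\mu=0$, $\lambda=n$ defines a union of $p-1$ cosets of $(p,T^{n+1})$. This gives (ii).

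The densities in (ii) add up to $1$, so $\mu(G_A)=0$ on a set of density one. Finally, $\varpi Z_A\equiv\rho_D+TG_A\bmod p$, and this is non-zero whenever $G_A\not\equiv0\bmod p$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Apply Theorem A with $2m+1$ in place of $m$, with $I=(p,T)$, and with $\delta<p^{-2m-1}$. For $D$ in the resulting set, $(G_{AB^j})_{0\le j\le2m}$ takes every value in $\FF_p^{2m+1}$.

Let $s\in\ZZ_p$ and $z=(1+p)^{-s}-1$, and put $\phi(A)=G_A(z)$. The $m+1$ functions
$$A\longmapsto\phi(AB^{2i}),\qquad0\le i\le m,$$
are linearly independent modulo $p$, and hence also over $\overline{\QQ}_p$. Let $S$ be the set of characters $\chi$ of $C_D$ with $\sum_A\chi(A)\phi(A)\ne0$. By Fourier inversion, the dimension of the span of these functions is at most the number of distinct values $\chi(B)^2$ for $\chi\in S$. So $S$ contains at least $m$ characters with $\chi^2\ne1$. By Lemma~\ref{lem:fourier} each of them is totally even and has $\mathcal L_\chi(z)\ne0$. This proves (i).

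If $p\nmid h_D$, Fourier inversion is also valid over $\overline{\FF}_p$. The same argument then gives $m$ even dihedral characters for which $\sum_A\chi(A)G_A$ is a unit of $\ZZ_p[\chi][[T]]$. By Lemma~\ref{lem:fourier}, $\mathcal L_\chi$ is a unit as well.

These characters have order prime to $p$. By Wiles \cite[Theorems~1.3 and~1.4]{Wi}, the characteristic ideal of $\Gal(M_\infty/L_\infty)^\chi$ is then generated by $\mathcal L_\chi$, up to a change of variable. So this module is finite. By Iwasawa~\cite{Iw} it has no non-zero finite submodule, and therefore it vanishes. This proves (ii).
\end{proof}

\begin{rem}\label{rem:limit}
The hypothesis $p\nmid h_D$ in Theorem C(ii) is a real limitation, and we do not prove that it holds on a set of positive density. Without it, Theorem A still shows that $\sum_AG_A\cdot A\in\LL[C_D]$ is non-zero modulo $p$ for almost all $D$. It does not exclude that the components of this element at the dihedral characters are nilpotent modulo $p$.
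\end{rem}

\begin{rem}
The law in Corollary B(ii) is that of a random power series. For the $p$-adic $L$-function of a character, the model of Ellenberg, Jain and Venkatesh~\cite{EJV} is instead the characteristic polynomial of a random matrix, which gives a different law. There is no conflict. Theorem A controls boundedly many classes at a time, whereas an $L$-function is a sum over all $h_D$ of them.
\end{rem}

\appendix
\section{Hecke's integral}\label{app}

Here we prove Proposition~\ref{prop:hecke}. For $v\in\mathbb R^2\setminus\{0\}$ put $Y_v(\tau)=\mathrm{Im}(\tau)/|v_1\tau+v_2|^2$. Then $Y_v\circ\sigma=Y_{v\sigma}$ for $\sigma\in\SL_2(\mathbb R)$, and
$$\partial Y_v=\frac{d\tau}{2i(v_1\tau+v_2)^2}.$$
Kronecker's second limit formula at $s=0$ (see~\cite{St}) says that
$$\sum_{v\in x+\ZZ^2}Y_v^{\,s}=-2s\log|g_x|+O(s^2).$$
Applying $\partial$, we find that $E_x$ is the value at $s=0$ of
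$$\frac1{4\pi}\sum_{v\in x+\ZZ^2}Y_v^{\,s-1}\frac{d\tau}{(v_1\tau+v_2)^2}.$$

Write $\gamma=\sigma\,\mathrm{diag}(\varepsilon_D,\varepsilon_D^{-1})\,\sigma^{-1}$ with $\sigma\in\SL_2(\mathbb R)$, and put $(a,b)=v\sigma$. Then $F_\gamma(v)=(\varepsilon_D-\varepsilon_D^{-1})ab$. We integrate along the axis $\tau=\sigma(iy)$ of $\gamma$ and unfold the sum, for $\mathrm{Re}(s)>1$. The $\gamma$-orbit of $v$ contributes
\begin{multline*}
\frac1{4\pi}\int_0^\infty\frac{y^{s-1}\big(2aby+i(b^2-a^2y^2)\big)}{(a^2y^2+b^2)^{s+1}}\,dy\\
=\frac{\sgn(ab)\,|ab|^{-s}}{2\pi}\int_0^\infty\frac{y^s\,dy}{(1+y^2)^{s+1}} .
\end{multline*}
The term with $i(b^2-a^2y^2)$ vanishes by the symmetry $y\mapsto b^2/(a^2y)$. The last integral equals $\pi/2$ at $s=0$. So for every $\gamma$-invariant $w$ on $V_n$, extended by zero,
$$\Psi(w,\gamma)=\frac14\sum_{v\in(\ZZ^2\setminus0)/\gamma^{\ZZ}}w(v)\,\sgn Q_\gamma(v)\,|Q_\gamma(v)|^{-s}\ \Big|_{s=0}.$$

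Take $w=\varphi\circ Q_\gamma$. Since $\varphi$ is odd, $w(v)\,\sgn Q_\gamma(v)=\varphi(|Q_\gamma(v)|)$. Each ideal in the two sums defining $\zeta(A,\varphi,s)$ corresponds to two orbits, those of $v$ and $-v$. Hence the right hand side is $\zeta(A,\varphi,0)$.\qed

\begin{thebibliography}{EMV}

\bibitem[Bu]{Bu} K. B\"uy\"ukboduk, \emph{Stark units and the main conjectures for totally real fields}, Compos. Math. 145 (2009).

\bibitem[CN]{CN} P. Constantinescu and A. C. Nordentoft, \emph{Non-vanishing of geodesic periods of automorphic forms}, preprint, 2024.

\bibitem[DR]{DR} P. Deligne and K. Ribet, \emph{Values of abelian $L$-functions at negative integers over totally real fields}, Invent. Math. 59 (1980).

\bibitem[EJV]{EJV} J. Ellenberg, S. Jain and A. Venkatesh, \emph{Modeling $\lambda$-invariants by $p$-adic random matrices}, Comm. Pure Appl. Math. 64 (2011).

\bibitem[EMV]{EMV} J. Ellenberg, P. Michel and A. Venkatesh, \emph{Linnik's ergodic method and the distribution of integer points on spheres}, in: Automorphic representations and $L$-functions, Tata Inst. Fund. Res., 2013.

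\bibitem[FW]{FW} B. Ferrero and L. Washington, \emph{The Iwasawa invariant $\mu_p$ vanishes for abelian number fields}, Ann. of Math. 109 (1979).

\bibitem[Iw]{Iw} K. Iwasawa, \emph{On $\ZZ_l$-extensions of algebraic number fields}, Ann. of Math. 98 (1973).

\bibitem[Ka]{Ka} K. Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque 295 (2004).

\bibitem[Ke]{Ke} D. Kelmer, \emph{Quadratic irrationals and linking numbers of modular knots}, J. Mod. Dyn. 6 (2012).

\bibitem[KL]{KL} D. Kubert and S. Lang, \emph{Modular units}, Springer, 1981.

\bibitem[RW]{RW} D. Radchenko and C. Wheeler, \emph{Real quadratic fields and finite quantum dilogarithms I}, arXiv:2609.21892.

\bibitem[Sa1]{Sa1} P. Sarnak, \emph{Prime geodesic theorems}, Ph.D. thesis, Stanford University, 1980.

\bibitem[Sa2]{Sa2} P. Sarnak, \emph{Class numbers of indefinite binary quadratic forms}, J. Number Theory 15 (1982).

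\bibitem[Sh]{Sh} G. Shimura, \emph{Introduction to the arithmetic theory of automorphic functions}, Princeton University Press, 1971.

\bibitem[Si]{Si} C. L. Siegel, \emph{Bernoullische Polynome und quadratische Zahlk\"orper}, Nachr. Akad. Wiss. G\"ottingen (1968).

\bibitem[St]{St} H. M. Stark, \emph{$L$-functions at $s=1$. IV. First derivatives at $s=0$}, Adv. Math. 35 (1980).

\bibitem[Wi]{Wi} A. Wiles, \emph{The Iwasawa conjecture for totally real fields}, Ann. of Math. 131 (1990).

\end{thebibliography}

\end{document}
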